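\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\K}{\mathcal K}
\newcommand*{\Lb}{\mathcal L}
\newcommand*{\M}{\mathcal M}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\WW}{\mathbb W}
\newcommand*{\XX}{\mathbb X}
\newcommand*{\hS}{\widehat S}
\newcommand*{\hM}{\widehat M}
\newcommand*{\hD}{\widehat\Delta}
\newcommand*{\hG}{\widehat G}
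\newcommand*{\ot}{\otimes}
\newcommand*{\vt}{\mathbin{\bar\otimes}}

\begin{document}
\title[Landstad duality for quantum groups]{Universal and exotic Landstad duality for arbitrary locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a locally compact quantum group $G$, a weak $G\rtimes G$-algebra is a $G$-$C^*$-algebra $A$ with a nondegenerate equivariant homomorphism $C_0(G)\to\M(A)$. When $G$ is a group, Buss and Echterhoff described all coactions with dual system $A$ by means of universal and exotic generalized fixed-point algebras. We extend their theorem to all locally compact quantum groups, without any regularity assumption. The weak coactions with dual system $A$ form a complete lattice of generalized fixed-point algebras, and every weak coaction has a functorial maximalization.

We then give a necessary and sufficient condition on $G$ for all continuous coactions to have continuous maximalizations. It holds for regular quantum groups and for all bicrossed products of groups. It fails for a Jordanian twist of $\mathrm{PGL}_2(\R)$, so maximalizations in the usual sense do not exist in general.
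\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group or, more generally, a locally compact quantum group, acting on $C_0(G)$ by right translation. A \emph{weak $G\rtimes G$-algebra} is a $C^*$-algebra $A$ with an action of $G$ and a nondegenerate equivariant $*$-homomorphism $\phi\colon C_0(G)\to\M(A)$. The basic example is the dual system $B\rtimes_\delta\hG$ of a coaction $(B,\delta)$, and Landstad duality asks for the coactions with a given dual system. For groups, Quigg \cite{Q} found the normal one, and Buss and Echterhoff \cite[Theorem 4.6]{BE} found all of them. Each crossed product $A\rtimes_\mu G$ which admits a dual coaction is Morita equivalent to a generalized fixed-point algebra $A^G_\mu$, and this algebra carries a coaction with dual system $A$. The reduced norm gives the normalization and the universal norm gives the maximalization of \cite{EKQ}.

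All this rests on the isomorphism $C_0(G)\rtimes G\cong\K(L^2G)$. For a quantum group, the reduced form of this isomorphism holds only if $G$ is \emph{regular}, and many basic examples are not (see \cite{BSV}). For regular $G$, Vaes \cite{V} proved Landstad duality for reduced coactions, and Fischer \cite{F} constructed maximalizations by splitting off a copy of the compact operators. Fischer's method is applied to exotic Landstad duality for groups in \cite{BE2}. Roy and Woronowicz \cite{RW} removed regularity from the theorem of Vaes, at the price of replacing continuous coactions by \emph{weak} ones. Their weak actions are faithful, so their theorem concerns the normal case only. We know of no earlier construction of universal or exotic fixed-point algebras without regularity.

In this paper we give such a construction for every $G$. We attach a fixed-point algebra $A^G_\pi$ and a crossed product $A\rtimes_\pi G$ to each covariant representation $\pi$ of $A$ which restricts to a multiple of the canonical covariant representation of $C_0(G)$ on $L^2G$. Theorem~\ref{thm-main} and Remark~\ref{rem-sharp} show the following.
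\begin{itemize}
\item[(L1)] The weak coactions with dual system $A$ are precisely the algebras $A^G_\pi$ which dominate the reduced one. They form a complete lattice, and one can read off from $\pi$ which of them are continuous and which lift to $C^*(G)$.
\item[(L2)] The algebra $A^G_\pi$ is always Morita equivalent to an ideal of $A\rtimes_\pi G$ if and only if $G$ is semi-regular.
\item[(L3)] All weak coactions are continuous if and only if $G$ is regular. Then $A\rtimes_\pi G=A^G_\pi\ot\K(L^2G)$, and the coactions are parametrized by crossed-product norms. For groups this contains \cite[Theorem 4.6]{BE}.
\end{itemize}

By (L1), every weak coaction has a maximalization. One would like more, namely that a continuous coaction has a \emph{continuous} maximalization, as it does for groups. The second part of the paper settles this question. In Theorem~\ref{thm-max} we show that the answer is positive exactly when $G$ satisfies a compactness condition (C) on its multiplicative unitary. The condition holds far beyond the regular case, for instance for all bicrossed products of groups, some of which are not even semi-regular. On the other hand, Theorem~\ref{thm-counter} shows that it fails for a cocycle twist of $\mathrm{PGL}_2(\R)$. There the complementary series produces continuous exotic coactions with a common dual system and no continuous upper bound. So weak coactions cannot be avoided even if one starts with a continuous coaction. The last section treats functoriality.

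\section{Some preliminaries on quantum groups and coactions}

We write $[\,\cdot\,]$ for closed linear spans, $\ot$ for minimal and $\vt$ for von Neumann tensor products. Leg numbering is also used for sets of operators. The facts on quantum groups recalled here can be found in \cite{BS,BSV,Ku,KV}.

Let $G=(M,\Delta)$ be a locally compact quantum group. Put $H=L^2G$, $\K=\K(H)$, $S=C_0(G)\subseteq M$, $\hS=C^*_r(G)$ and $\hM=\hS''$. The letter $\omega$ always runs through the normal functionals on $\Lb(H)$, and $x_\omega$ denotes the slice of an operator $x$ by $\omega$ in its last leg. Each $\omega$ has the form $\omega'(\,\cdot\,s)$ with $s\in S$, and also the form $\omega'(\,\cdot\,k)$ with $k\in\K$.

The multiplicative unitaries $W\in\M(S\ot\hS)$ and $V\in\hM'\vt M$ satisfy
\[
\Delta(x)=W^*(1\ot x)W=V(x\ot1)V^*,\qquad V=(U\ot1)W_{21}(U^*\ot1),
\]
where $U=\widehat JJ$ is a unitary with $U^2\in\C1$ and $UMU^*=M'$. On $\hM$ we use the comultiplication $\hD(z)=W(z\ot1)W^*$, which is opposite to that of \cite{KV}. The full algebra $C^*(G)$ has comultiplication $\hD_u$, counit $\epsilon$ and regular representation $\lambda\colon C^*(G)\to\hS$. The universal lift $\WW\in\M(S\ot C^*(G))$ of $W$ satisfies
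\[
(\Delta\ot\id)\WW=\WW_{13}\WW_{23},\qquad(\id\ot\hD_u)\WW=\WW_{12}\WW_{13},\qquad(\id\ot\epsilon)\WW=1.
\]

Let $\check S=U\hS U^*=[V_\omega]$. Then $E=[S\check S]$ is a $C^*$-algebra isomorphic to $C_0(G)\rtimes_rG$. It acts irreducibly, since $M'\cap\hM=\C$. The quantum group is \emph{semi-regular} if and only if $\K\subseteq E$. It is \emph{regular} if and only if $E=\K$, or equivalently
\begin{equation}\label{eq-reg}
(1\ot\K)W(\K\ot1)\subseteq\K\ot\K.
\end{equation}

We shall often use $\XX=(U\ot1)\WW(U^*\ot1)\in\M(\K\ot C^*(G))$ and its image $X=(\id\ot\lambda)\XX\in\M(\K\ot\hS)$. Both commute with $S\ot1$, and
\begin{equation}\label{eq-X}
\XX_{12}V_{13}\XX_{12}^*=V_{13}\WW_{32},\qquad\XX_{32}^*W_{13}\XX_{32}=\WW_{12}W_{13}.
\end{equation}
Indeed, after conjugation by $U^*$ in leg $1$, respectively $3$, both equations become $(\Delta\ot\id)\WW=\WW_{13}\WW_{23}$ with permuted legs, where $\Delta$ is implemented by $W$, respectively $V$. Slicing the second equation gives
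\begin{equation}\label{eq-hD}
(\id\ot\lambda)\hD_u(\,\cdot\,)=\XX_{21}^*(1\ot\lambda(\,\cdot\,))\XX_{21},\qquad\hD(\,\cdot\,)=X_{21}^*(1\ot\,\cdot\,)X_{21}.
\end{equation}
Slicing the first shows that $(\lambda\ot\id)\hD_u$ factors through $\hS$ as well. Since $[\hD(\hS)(1\ot\hS)]=\hS\ot\hS$, it also shows that
\begin{equation}\label{eq-E}
[X(E\ot1)X^*(1\ot\hS)]=E\ot\hS.
\end{equation}

Let $v$ be a nondegenerate representation of an algebra $\K_0=\K(H_0)$, extended to $\Lb(H_0)$. An operator $y$ with values in the space of $v$ is \emph{$v$-tight} if $v(e)y\to y$ in norm as $e$ runs through an approximate unit of $\K_0$. A bounded family $(y_i)$ is tight for representations $(v_i)$ if this holds uniformly in $i$. If $v$ is the action of $\K$ on a tensor factor, we speak of tightness in that leg. The tight operators form a norm-closed space, stable under right multiplication by bounded operators and under left multiplication by $v(\Lb(H_0))$.

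\begin{lemma}\label{lem-kap}
Let $v$ be a nondegenerate representation of $\K$ and let $Y$ be a closed space of $v$-tight operators with $v(E)Y\subseteq Y$. Then $[v(\K)Y]=Y$.
\end{lemma}
\begin{proof}
By Kaplansky's theorem, each $k\in\K$ is the strong limit of a bounded net $e_j\in E$. Then $e_jk'\to kk'$ in norm for $k'\in\K$, so $v(e_j)y\to v(k)y$ in norm for tight $y$. Hence $v(\K)Y\subseteq Y$. The other inclusion is tightness.
\end{proof}

For a $C^*$-algebra $B\subseteq\Lb(\Hi)$, consider the space of all $x\in\Lb(\Hi\ot H)$ whose slices $x_\omega$ lie in $B$. Applying a $*$-homomorphism $f\colon B\to B'$ to matrix entries gives a contractive $\Lb(H)$-bimodule map $f\ot\id$ between these spaces, with $((f\ot\id)x)_\omega=f(x_\omega)$. The next definition is that of \cite{RW} without faithfulness.

\begin{definition}
Let $B\subseteq\Lb(\Hi)$ be a nondegenerate $C^*$-algebra. A \emph{weak coaction} of $G$ on $B$ is a nondegenerate $*$-homomorphism $\delta\colon B\to\Lb(\Hi)\vt\hM$ such that the slices $\delta(b)_\omega$ lie in $B$, generate $B$ as a $C^*$-algebra, and satisfy
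\begin{equation}\label{eq-coass}
\delta(\delta(b)_\omega)=\big((\id\ot\hD)\delta(b)\big)_\omega.
\end{equation}
It is \emph{normal} if $\delta$ is injective and \emph{continuous} if $[\delta(B)(1\ot\hS)]=B\ot\hS$. A $*$-homomorphism $f\colon B\to B'$ is \emph{equivariant} if $(f\ot\id)\delta=\delta'f$.
\end{definition}

Thus continuous coactions are the usual, possibly non-injective, coactions $B\to\M(B\ot\hS)$. A \emph{full coaction} is an injective coassociative $*$-homomorphism $\delta^f\colon B\to\M(B\ot C^*(G))$ with $[\delta^f(B)(1\ot C^*(G))]=B\ot C^*(G)$. These are the coactions of \cite{BE}. We call $\delta$ \emph{full} if $\delta=(\id\ot\lambda)\delta^f$ for such a $\delta^f$. By \eqref{eq-full} below, $\delta^f$ is then unique, and equivariance for $\delta$ is the same as for $\delta^f$.

A \emph{weak $G\rtimes G$-algebra} $(A,\alpha,\phi)$ consists of an injective coassociative $*$-homomorphism $\alpha\colon A\to\M(A\ot S)$ with $[\alpha(A)(1\ot S)]=A\ot S$, and a nondegenerate $\phi\colon S\to\M(A)$ with $\alpha\phi=(\phi\ot\id)\Delta$. \emph{Morphisms} are equivariant $*$-homomorphisms which are $S$-bimodule maps.

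\begin{lemma}[{cf.\ \cite{RW}}]
If $(B,\delta)$ is a weak coaction, then $B\rtimes_\delta\hG:=[\delta(B)S_2]$ is a weak $G\rtimes G$-algebra with $\alpha(a)=V_{23}a_{12}V_{23}^*$ and $\phi(s)=1\ot s$. If $f$ is equivariant, then $f\ot\id$ restricts to a morphism $f\rtimes\hG$.
\end{lemma}
\begin{proof}
Let $B^0=[\delta(B)_\omega]$. By \eqref{eq-coass} and $W^*(S\ot\K)=S\ot\K$,
\[
[\delta(B^0)S_2]=\big[(W_{23}\delta(B)_{12}W_{23}^*S_2\K_3)_\omega\big]=[S_2\delta(B)S_2].
\]
This space is self-adjoint, so $[\delta(B^0)S_2]=[S_2\delta(B^0)]$. As $B^0$ generates $B$, we get $[\delta(B)S_2]=[S_2\delta(B)]$, which is therefore a $C^*$-algebra. The axioms for $\alpha$ follow from $\alpha(\delta(b)s_2)=\delta(b)_{12}\Delta(s)_{23}$. The map $f\ot\id$ sends $\delta(b)s_2$ to $\delta'(f(b))s_2$. It is multiplicative because it respects the products $s_2\delta(b)\cdot\delta(b')s'_2$.
\end{proof}

\section{Standard representations and generalized fixed-point algebras}

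In this section and the next we fix a weak $G\rtimes G$-algebra $(A,\alpha,\phi)$.

\begin{definition}
A nondegenerate representation $\pi$ of $A$ on $\Hi\ot H$ is \emph{standard} if
\[
\pi(\phi(s))=1\ot s\quad\text{and}\quad(\pi\ot\id)\alpha(a)=V_{23}\pi(a)_{12}V_{23}^*.
\]
Its \emph{generalized fixed-point algebra} $A^G_\pi\subseteq\Lb(\Hi)$ is the $C^*$-algebra generated by all $\pi(a)_\omega$. We write $\pi\succeq\pi'$ if $(f\ot\id)\pi=\pi'$ for a $*$-homomorphism $f\colon A^G_\pi\to A^G_{\pi'}$, which is then unique and surjective. We call $\pi$ \emph{tight} if $\pi(a)(1\ot k)$ is tight in leg $2$ for all $a\in A$ and $k\in\K$.
\end{definition}

Up to mutual domination, a standard representation is determined by a $C^*$-seminorm on the free $*$-algebra over the pairs $(a,\omega)$. So the classes form a set, and direct sums are suprema in it. In particular there is a largest standard representation $\pi_u$. We call $A^G_u:=A^G_{\pi_u}$ the \emph{universal} fixed-point algebra.

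The \emph{reduced} fixed-point algebra is the Landstad algebra of \cite{V,RW}. Represent $A$ faithfully and nondegenerately, put $W^\phi=(\phi\ot\id)W$ and define
\[
\theta(a)=W^\phi\alpha(a)(W^\phi)^*\in\M(A\ot\K).
\]

\begin{proposition}\label{prop-theta}
The representation $\theta$ is faithful and standard. The algebra $A^G_r:=A^G_\theta\subseteq\M(A)$ consists of $\alpha$-invariant elements, and $[A^G_r\phi(S)]=A$. For every standard $\pi$ we have $[\pi(A^G_r)_\omega]=[\pi(A)_\omega]$, and for $m\in A^G_r$,
\begin{equation}\label{eq-pim}
\pi(m)\in\Lb(\Hi)\vt\hM,\qquad(\pi\ot\id)\theta(m)=(\id\ot\hD)\pi(m).
\end{equation}
If $(f\ot\id)\pi=\pi'$ on $A$, then the same holds on $A^G_r$.
\end{proposition}
\begin{proof}
We have $\theta(\phi(s))=(\phi\ot\id)(W\Delta(s)W^*)=1\ot s$. Covariance follows from $(\alpha\ot\id)\alpha(a)=V_{23}\alpha(a)_{12}V_{23}^*$, since $V_{23}$ commutes with $W^\phi_{12}$. From $(\alpha\ot\id)W^\phi=W^\phi_{13}W_{23}$ and $(\alpha\ot\id)\alpha(a)=W_{23}^*\alpha(a)_{13}W_{23}$ we get $(\alpha\ot\id)\theta(a)=\theta(a)_{13}$, so $A^G_r$ is fixed by $\alpha$. Next,
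\[
[\theta(A)_\omega\phi(S)]=\big[(W^\phi\alpha(A)(\phi(S)\ot\K))_\omega\big]=\big[(W^\phi(A\ot\K))_\omega\big]=A.
\]
As $A^G_r\subseteq\M(A)$ is generated by these slices, $[A^G_r\phi(S)]=A$.

If $m\in A^G_r$, then $\pi(m)_{12}$ commutes with $V_{23}$, so $\pi(m)\in\Lb(\Hi)\vt\hM$. Also $(\pi\ot\id)\theta(m)=W_{23}\pi(m)_{12}W_{23}^*$, which gives \eqref{eq-pim}. The remaining claims follow from $\pi(m)_\omega=\pi(m\phi(s))_{\omega'}$ for $\omega=\omega'(\,\cdot\,s)$.
\end{proof}

If $\pi$ is standard, the covariant pair $(\pi,V_{23})$ maps the full crossed product $A\rtimes G$ onto
\[
A\rtimes_\pi G:=[\pi(A)\check S_2]=[\pi(A)E_2],
\]
and $E_2\subseteq\M(A\rtimes_\pi G)$. Conjugation by $W^\phi$ shows that $A\rtimes_\theta G$ is the reduced crossed product. We order quotients of $A\rtimes G$ by their norms. If $\pi\succeq\pi'$, then $A\rtimes_\pi G\ge A\rtimes_{\pi'}G$, because $f\ot\id$ is contractive. A quotient $A\rtimes_\mu G\ge A\rtimes_rG$ is \emph{admissible} if the homomorphism $C_0(G)\rtimes G\to\M(A\rtimes_\mu G)$ factors through $E$. For groups this is automatic.

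Finally, represent $C^*(G)$ faithfully and nondegenerately on $H_u$ and put
\[
\pi^+(a)=\XX_{32}^*\pi(a)_{13}\XX_{32}\in\Lb(\Hi\ot H_u\ot H).
\]
By \eqref{eq-X}, the pair $(\pi^+,V_{34})$ is conjugate to the covariant pair $(\pi(\,\cdot\,)_{13},V_{34}\WW_{42})$, so $\pi^+$ is standard. The latter pair integrates to the dual coaction of $A\rtimes G$ followed by the quotient map onto $A\rtimes_\pi G$ in the first factor. Hence $A\rtimes_\pi G$ admits a (full) dual coaction if and only if $A\rtimes_\pi G\ge A\rtimes_{\pi^+}G$.

\section{Landstad duality for weak coactions}

A weak coaction \emph{over $A$} is a weak coaction $(B,\delta)$ together with an isomorphism $A\cong B\rtimes_\delta\hG$ of weak $G\rtimes G$-algebras. It \emph{dominates} $(B',\delta')$ if some equivariant $f\colon B\to B'$ induces the identity on $A$.

\begin{theorem}\label{thm-main}
Let $G$ be any locally compact quantum group and $A$ a weak $G\rtimes G$-algebra. Let $\pi\succeq\theta$ be standard, with quotient map $\kappa\colon A^G_\pi\to A^G_r$. Then $\delta_\pi=\pi\circ\kappa$ is a weak coaction on $A^G_\pi$, and the following hold.
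\begin{enumerate}
\item The map $\pi$ is an isomorphism $A\cong A^G_\pi\rtimes_{\delta_\pi}\hG$. Every weak coaction over $A$ arises in this way, and $\delta_\pi$ dominates $\delta_{\pi'}$ if and only if $\pi\succeq\pi'$. So the isomorphism classes of weak coactions over $A$ form a complete lattice. Its largest element is $A^G_u$. Its smallest element is $A^G_r$, which is the only normal one.
\item The weak coaction $\delta_\pi$ is continuous if and only if $\pi$ is tight. Continuity passes to smaller elements and to finite suprema. Moreover, $\delta_\pi$ is full if and only if $\pi$ is tight and $\pi\succeq\pi^+$.
\item If $G$ is semi-regular, then $A^G_\pi$ is Morita equivalent to an essential ideal of $A\rtimes_\pi G$, and $\pi\succeq\pi'$ if and only if $A\rtimes_\pi G\ge A\rtimes_{\pi'}G$.
\item If $G$ is regular, then $\delta_\pi$ is continuous, $A\rtimes_\pi G=A^G_\pi\ot\K$, and $\pi\mapsto A\rtimes_\pi G$ is an order isomorphism of the lattice onto the admissible crossed products. The coaction $\delta_\pi$ is full if and only if $A\rtimes_\pi G$ admits a dual coaction, and then the two are Morita equivalent.
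\end{enumerate}
\end{theorem}

Taking $A=B\rtimes_\delta\hG$ we obtain:

\begin{corollary}
For every weak coaction $(B,\delta)$ there are equivariant surjections $B_u\to B\to B_r$, where $(B_u,\delta_u)$ is the largest and $(B_r,\delta_r)$ the smallest weak coaction over $B\rtimes_\delta\hG$.
\end{corollary}

We call these the \emph{maximalization} and the \emph{normalization} of $(B,\delta)$. The proof of the theorem is divided into three lemmas.

\begin{lemma}\label{lem-bij}
The map $\delta_\pi$ is a weak coaction, and (1) holds. Moreover, an equivariant surjection $f\colon B\to B'$ with $\ker f\subseteq\ker\delta$ induces an isomorphism $f\rtimes\hG$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop-theta}, $\delta_\pi$ is nondegenerate, takes values in $\Lb(\Hi)\vt\hM$, and its slices generate $A^G_\pi$. For $m=\kappa(b)$ we have $\kappa(\pi(m)_\omega)=\theta(m)_\omega$. Hence $\delta_\pi(\delta_\pi(b)_\omega)=\pi(\theta(m)_\omega)$, and \eqref{eq-coass} follows from \eqref{eq-pim}. The map $\pi$ is injective, as $\theta=(\kappa\ot\id)\pi$. Its image is $[\pi(A^G_r)S_2]=A^G_\pi\rtimes_{\delta_\pi}\hG$, and it is a morphism because it is standard.

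Conversely, let $A=B\rtimes_\delta\hG$ and let $\pi$ be the inclusion into $\Lb(\Hi\ot H)$. Then $\pi$ is standard and $A^G_\pi=B$. Since $\theta(\delta(b)s_2)=W_{23}\delta(b)_{12}W_{23}^*s_3$, equation \eqref{eq-coass} gives
\[
\theta(a)_\omega=\delta(a_\omega)\qquad(a\in A).
\]
So $\pi\succeq\theta$ with $\kappa=\delta$, and $\delta_\pi=\delta$. In particular $\delta$ is normal exactly when $\kappa$ is an isomorphism. The same formula proves the last claim: if $(f\ot\id)a=0$, then all $a_\omega$ lie in $\ker\delta$, so $\theta(a)=0$ and $a=0$.

Finally, if $(f\ot\id)\pi=\pi'$, then $\kappa'f=\kappa$, so $(f\ot\id)\delta_\pi=\pi'\kappa=\delta_{\pi'}f$. Thus $f$ is automatically equivariant, and the two orders agree.
\end{proof}

\begin{lemma}\label{lem-tight}
If $\pi$ is tight, then $[\pi(A)\K_2]=A^G_\pi\ot\K$. Statement (2) holds.
\end{lemma}
\begin{proof}
Put $B=A^G_\pi$ and $Y=[\pi(A)\K_2]=[(A\rtimes_\pi G)\K_2]$. Then $E_2Y\subseteq Y$. If $\pi$ is tight, Lemma~\ref{lem-kap} gives $Y=[\K_2\pi(A)\K_2]=[\pi(A)_\omega]\ot\K$. In particular $Y=Y^*=[Y^*Y]$ is a $C^*$-algebra. So $[\pi(A)_\omega]=B$ and $Y=B\ot\K$. Applying $f\ot\id$ shows that tightness passes to smaller representations, and it clearly passes to finite sums.

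Let $\pi\succeq\theta$ and $\delta=\delta_\pi$, so that $Y=[\delta(B)\K_2]$. If $\delta$ is continuous, then $Y=B\ot\K$ and $\pi$ is tight. If $\pi$ is tight, then \eqref{eq-coass} and \eqref{eq-hD} give
\[
[\delta(B)\hS_2]=\big[(X_{32}^*\delta(B)_{13}X_{32}\hS_2\K_3)_\omega\big]=\big[(X_{32}^*(B\ot\hS\ot\K))_\omega\big]=B\ot\hS.
\]

If $\delta$ lifts to a full coaction $\delta^f$, then coassociativity and \eqref{eq-hD} give $(\delta^f\ot\id)\delta(b)=\XX_{32}^*\delta(b)_{13}\XX_{32}$. As $\XX$ commutes with $S\ot1$, this means
\begin{equation}\label{eq-full}
(\delta^f\ot\id)\pi=\pi^+,
\end{equation}
so $\pi\succeq\pi^+$. Conversely, if $\pi$ is tight and $\pi\succeq\pi^+$, define $\delta^f$ by \eqref{eq-full}. Then
\[
[\delta^f(B)C^*(G)_2]\ot\K=[\XX_{32}^*\pi(A)_{13}\XX_{32}C^*(G)_2\K_3]=B\ot C^*(G)\ot\K.
\]
So $\delta^f$ maps into $\M(B\ot C^*(G))$ and satisfies the density condition. Applying $\epsilon$ and $\lambda$ to the middle leg of \eqref{eq-full} and slicing gives $(\id\ot\epsilon)\delta^f=\id$ and $(\id\ot\lambda)\delta^f=\delta$. The maps $(\delta^f\ot\id)\delta^f$ and $(\id\ot\hD_u)\delta^f$ agree, since both send $\pi(a)_\omega$ to $(\XX_{43}^*\XX_{42}^*\pi(a)_{14}\XX_{42}\XX_{43})_\omega$.
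\end{proof}

\begin{lemma}\label{lem-corner}
Statement (3) holds for all standard representations $\pi$ and $\pi'$.
\end{lemma}
\begin{proof}
Let $p\in\K\subseteq E$ be a projection of rank one. Then $p_2$ is a multiplier of $A\rtimes_\pi G$, and $p_2(A\rtimes_\pi G)p_2=[\pi(A)_\omega]\ot p$. This corner is a $C^*$-algebra, so it equals $A^G_\pi\ot p$. The ideal which it generates contains $A^G_\pi\ot\K$, hence acts nondegenerately and is essential. A quotient map $A\rtimes_\pi G\to A\rtimes_{\pi'}G$ sends $k_2\pi(a)k_2'$ to $k_2\pi'(a)k_2'$ for $k,k'\in\K$. Its restriction to the corner shows that $\pi\succeq\pi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Only (4) remains, and here the argument is essentially Fischer's \cite{F}. If $E=\K$, then $A\rtimes_\pi G=[\pi(A)\K_2]$ is self-adjoint. So $\pi$ is tight and $A\rtimes_\pi G=A^G_\pi\ot\K$. This crossed product is clearly admissible. Conversely, a faithful nondegenerate representation of an admissible crossed product restricts to a multiple of the identity representation of $E=\K$. Hence it is the integrated form of a pair $(\pi,V_{23})$ with $\pi$ standard. Lemma~\ref{lem-corner} shows that $\pi\succeq\theta$ and that we obtain an order isomorphism. It also shows that $\pi\succeq\pi^+$ if and only if $A\rtimes_\pi G$ admits a dual coaction. By \eqref{eq-X} and \eqref{eq-full}, the dual coaction is then
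\[
x\mapsto\XX_{23}\big((\delta^f\ot\id)x\big)_{132}\XX_{23}^*\qquad(x\in A^G_\pi\ot\K).
\]
It is exterior equivalent to the stabilization of $\delta^f$, hence Morita equivalent to $\delta^f$.
\end{proof}

\begin{remark}\label{rem-sharp}
\textbf{(1)} For a group, the algebra $A^G_\mu$ of \cite{BE} is the corner $p(A\rtimes_\mu G)p$, by \cite[Proposition 2.9]{BE}. Moreover, $(\pi,V_{23})$ integrates to Katayama's duality map. So parts (1) and (4) contain \cite[Theorem 4.6]{BE}. They also cover the norms without a dual coaction.

\textbf{(2)} The hypotheses of (3) and (4) are necessary. For $A=S$ we have $A^G_r=\C$ and $A\rtimes_rG=E$. Since $E$ is irreducible, an ideal of $E$ which is Morita equivalent to $\C$ must equal $\K$.

\textbf{(3)} If $G$ is not regular, some $A$ has no continuous coaction over it (compare \cite[\S5]{BSV} and \cite{RW}). Let $\gamma(x)=(W\oplus1)(x\ot1)(W\oplus1)^*$ for $x\in\Lb(H\oplus\C)$, and let $B$ be generated by all $\gamma(x)_\omega$. The functionals $(\omega'\ot\omega)\hD$ span a dense subspace of $\hM_*$, so $\gamma$ restricts to a normal weak coaction on $B$. The algebra $B$ contains the corner $[SH]=H$. If $\gamma$ is continuous on $B$, then $(1\ot k)\gamma(\xi)=(1\ot k)W(\xi\ot1)$ is compact for all $\xi\in H$ and $k\in\K$, which is \eqref{eq-reg}. Otherwise, Theorem~\ref{thm-main} shows that no weak coaction over $B\rtimes_\gamma\hG$ is continuous.
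\end{remark}

\section{Continuity of maximalizations}

We now start from a continuous coaction and ask whether its maximalization is continuous. The answer depends on the following condition on $G$.
\begin{itemize}
\item[(C)] If $\Hi$ is a Hilbert space, $y\in\Lb(\Hi\ot H)$, and $W_{23}^*(y\ot z)$ is tight in leg $2$ for every $z\in C^*_r(G)$, then $y$ is tight in leg $2$.
\end{itemize}
Conjugation by $U$ shows that $W$ may be replaced by $X$ here.

\begin{theorem}\label{thm-max}
The following are equivalent for a locally compact quantum group $G$.
\begin{enumerate}
\item Over the dual system of each continuous coaction there is a largest continuous coaction.
\item Over the dual system of each full coaction there is a largest full coaction.
\item For each continuous coaction, all weak coactions over its dual system are continuous, and its maximalization is full.
\item Condition \textup{(C)} holds.
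\end{enumerate}
\end{theorem}

Before the proof we show that (C) goes well beyond regularity.

\begin{proposition}\label{prop-R}
Suppose that $C^*_r(G)$ has a nondegenerate representation $q$ on a space $H_q\ne0$ such that $W^q=(\id\ot q)W$ satisfies
\[
(1\ot\K(H_q))W^q(\K\ot1)\subseteq\K\ot\K(H_q).
\]
Then \textup{(C)} holds.
\end{proposition}
\begin{proof}
Let $y$ be as in (C). Applying $q$ to the third leg shows that $(W^q_{23})^*(y\ot q(z))$ is tight in leg $2$. So is $y'=(W^q_{23})^*(y\ot l)$ for a rank-one projection $l$. Hence $y\ot l=\lim_e l_3W^q_{23}e_2y'$, where $e$ runs through an approximate unit of $\K$. Each term is tight in leg $2$ by hypothesis, and thus so is $y$.
\end{proof}

\begin{example}
If $G$ is regular, take $q=\id$. If $C^*(G)=C^*_r(G)$, take $q=\epsilon$. More generally, let $N$ be a closed normal quantum subgroup with $C^*(N)=C^*_r(N)$ such that $Q=G/N$ is regular. Induction preserves weak containment \cite{KKSS}. Inducing the trivial and the regular representation of $N$ therefore shows that the regular representation of $Q$ defines a representation $q$ of $C^*_r(G)$. Here $W^q$ is the multiplicative unitary of $Q$, with first leg represented through $L^\infty(Q)\subseteq M$. This normal representation is contained in a multiple of the standard one, so \eqref{eq-reg} for $Q$ gives the hypothesis of Proposition~\ref{prop-R}. Thus (C) holds for all bicrossed products of locally compact groups \cite{VV}, where $Q$ is a group and $N$ is the dual of a group. These include the non-semi-regular quantum groups of \cite{BSV}.
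\end{example}

The necessity of (C) and the counter-example both rest on the next lemma. Its first part is a twisted form of Fischer's splitting argument. We assume the following data.
\begin{itemize}
\item A locally compact quantum group $G_0$ with dual $(\hM,\hD_0)$, where $\hM$ is the same algebra as for $G$. Unitaries $\Omega\in\hM\vt\hM$ and $Z\in\Lb(H_0)\vt\hM$, with $H_0\neq0$, such that
\begin{equation}\label{eq-Z}
\hD=\Ad\Omega\circ\hD_0,\qquad(\id\ot\hD_0)Z=Z_{12}Z_{13}\Omega_{23}.
\end{equation}
\item A continuous coaction $(D,\gamma)$ of $G_0$. Surjections $q_i\colon D\to D_i$ and $q_r\colon D\to D_r$ with $\ker q_i\subseteq\ker q_r\subseteq\ker\gamma$. Then $\gamma$ descends to coactions $\gamma_i$ and $\gamma_r$.
\item Nondegenerate homomorphisms $v_i\colon\K_0=\K(H_0)\to\M(D_i)$, all inducing the same map $v_r$ into $\M(D_r)$, such that
\begin{equation}\label{eq-v}
\gamma_i(v_i(k))=(v_i\ot\id)(Z(k\ot1)Z^*)\quad\text{in }\M(D_i\ot\K).
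\end{equation}
\end{itemize}
We may then write $D_i=B_i\ot\K_0$ with $v_i(k)=1\ot k$, and likewise for $D_r$. The quotient map $D_i\to D_r$ has the form $f_i\ot\id$.

\begin{lemma}\label{lem-split}
\textup{(1)} There are continuous coactions $\delta_i$ and $\delta_r$ of $G$ on $B_i$ and $B_r$ such that each $f_i$ is equivariant and identifies the dual system of $B_i$ with $A=B_r\rtimes_{\delta_r}\hG$. If $G_0=G$, $Z=X$, $\Omega=1$, and $\gamma_i$ lifts to a full coaction satisfying \eqref{eq-v} with $\XX$ in place of $Z$, then $\delta_i$ is full.

\textup{(2)} Suppose that a weak coaction $(B,\delta)$ over $A$ with $\delta(B)\subseteq\M(B\ot\K)$ dominates all $B_i$. Then for all $x,x'\in D$ and $p\in\K_0$ the family
\[
\big(q_i(x)v_i(p)q_i(x')v_i(p)\big)_i
\]
is tight for $(v_i)$.
\end{lemma}
\begin{proof}
(1) By \eqref{eq-v}, the homomorphism $\Ad Z_{23}^*\circ\gamma_i$ sends $1\ot k$ to $1\ot k\ot1$. So there is a homomorphism $\delta_i\colon B_i\to\M(B_i\ot\K)$ with
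\begin{equation}\label{eq-split}
\gamma_i(b\ot k)=Z_{23}\,\delta_i(b)_{13}k_2\,Z_{23}^*.
\end{equation}
Its image commutes with $1\ot\hM'$. We have $[\gamma_i(D_i)(1\ot\K_0\ot\K)]=B_i\ot\K_0\ot\K$, and $Z$ is a multiplier of $\K_0\ot\K$. Hence $[\delta_i(B_i)\K_2]=B_i\ot\K$. By \eqref{eq-split} and \eqref{eq-Z},
\begin{align*}
(\gamma_i\ot\id)\gamma_i(b\ot1)&=\Ad(Z_{23}Z_{24})\big((\delta_i\ot\id)\delta_i(b)\big)_{134},\\
(\id\ot\hD_0)\gamma_i(b\ot1)&=\Ad(Z_{23}Z_{24}\Omega_{34})\big((\id\ot\hD_0)\delta_i(b)\big)_{134}.
\end{align*}
So $\delta_i$ is coassociative for $\hD$. It is therefore a weak coaction of $G$, and it is continuous by Theorem~\ref{thm-main}(2). The same applies to $\delta_r$. Formula \eqref{eq-split} shows that $f_i$ is equivariant with $\ker f_i\subseteq\ker\delta_i$, so $f_i\rtimes\hG$ is an isomorphism by Lemma~\ref{lem-bij}. In the full case, the same computation with $\XX$ in place of $Z$ and $C^*(G)$ in place of the last factor $\K$ produces a full coaction which lifts $\delta_i$.

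(2) Let $g_i\colon B\to B_i$ be the quotient maps, so that $f=f_ig_i$ does not depend on $i$. Define $\tilde\gamma\colon B\ot\K_0\to\M(B\ot\K_0\ot\K)$ by \eqref{eq-split} with $\delta$ in place of $\delta_i$. For $x\in D$ choose $w\in B\ot\K_0$ with $(f\ot\id)w=q_r(x)$ and put $\tilde x=\tilde\gamma(w)$. Since $\gamma_i$ factors through $D_r$,
\[
(g_i\ot\id\ot\id)\tilde x=\gamma_i((g_i\ot\id)w)=(q_i\ot\id)\gamma(x)\quad\text{for all }i.
\]
Let $k,k'\in\K$. The slices of $\delta(B)$ lie in $B$, so $(1\ot p\ot k)\tilde x'(1\ot p\ot k')$ lies in $B\ot\K_0\ot\K$. So does its product with the multiplier $\tilde x$ on the left. The images of this one element under the maps $g_i\ot\id\ot\id$ form a tight family, and they are
\[
(q_i\ot\id)\big(\gamma(x)(1\ot k)\big)\,(v_i(p)\ot1)\,(q_i\ot\id)\big(\gamma(x')(1\ot k')\big)\,(v_i(p)\ot1).
\]
As $[\gamma(D)(1\ot\K)]=D\ot\K$, we may replace the two arguments of $q_i\ot\id$ by $x\ot l$ and $x'\ot l$ for a rank-one projection $l$. This proves the claim.
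\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-max}]
Clearly (3) implies (1) and (2).

Assume (C), and let $A$ be the dual system of a continuous coaction. By Lemma~\ref{lem-tight}, $\theta$ is tight and $\theta(A^G_r)\K_2\subseteq A^G_r\ot\K$. Let $\pi$ be standard, $m\in A^G_r$, $k\in\K$ and $y=\pi(m)(1\ot k)$. For $z\in\hS$, equations \eqref{eq-hD} and \eqref{eq-pim} give
\[
X_{23}^*(y\ot z)=\big((\pi\ot\id)\theta(m)\big)_{132}\,\big(1\ot X^*(k\ot z)\big)\in[\pi(A^G_r)_{13}\K_2\hS_3],
\]
because $X^*(k\ot z)\in\K\ot\hS$. This operator is tight in leg $2$, and by (C) so is $y$. Since $A=[A^G_r\phi(S)]$, every standard $\pi$ is tight. As $\pi_u\succeq\pi_u^+$, Theorem~\ref{thm-main}(2) gives (3).

Now assume (1) or (2). Let $y$ be an operator on $\Hi'=\Hi\ot H\neq0$ such that all $X_{23}^*(y\ot z)$ are tight in leg $2$. Equivalently, all $y\ot z$ are $\beta$-tight, where $\beta(k)=X_{23}k_2X_{23}^*$. Let $I$ be the unit ball of $\Hi'$. Let $\mathcal Y$ be the space of bounded families $\eta=(\eta_i)_{i\in I}$ in $\Hi'$ such that, for each $z\in\hS$, the family of operators $\eta_i\ot z\colon H\to\Hi'\ot H$ is $\beta$-tight. This is an $\ell^\infty(I)$-module which contains $(y(i))_{i\in I}$. It contains the constant families, as $X^*(\K\ot\hS)=\K\ot\hS$. By \eqref{eq-E}, each $e\ot z\in E\ot\hS$ is a limit of sums of terms $\beta(e')(1\ot z')$, so $E_2\mathcal Y\subseteq\mathcal Y$.

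Let $C\subseteq\ell^\infty(I,\K(\Hi'))$ be the $C^*$-algebra spanned by the families of rank-one operators $\eta\zeta^*$ with $\eta,\zeta\in\mathcal Y$. The elements of $C\ot\hS$ are $\beta$-tight, and $\beta(E)(C\ot\hS)\subseteq C\ot\hS$ by \eqref{eq-E}. By Lemma~\ref{lem-kap}, $\beta$ is a nondegenerate homomorphism $\K\to\M(C\ot\hS)$.

For $i\in I$, splitting off the $i$-th coordinate gives $C=\K(\Hi')\oplus C^i$. Put
\[
D=C\ot C^*(G),\quad D_i=\big(\K(\Hi')\ot C^*(G)\big)\oplus(C^i\ot\hS),\quad D_r=C\ot\hS.
\]
The full coaction $\id\ot\hD_u$ of $D$ descends to these quotients, and its reduction $\gamma$ factors through $D_r$ by \eqref{eq-hD}. Define $v_i(k)=\XX_{23}k_2\XX_{23}^*\oplus\beta(k)$. Since $(\id\ot\hD_u)\XX=\XX_{12}\XX_{13}$, the full form of \eqref{eq-v} holds in each coordinate. Lemma~\ref{lem-split}(1) now gives full coactions $B_i$ over a common dual system. By (1) or (2), a continuous coaction dominates them all, so Lemma~\ref{lem-split}(2) applies.

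Choose a unit vector $\xi=\xi_1\ot\xi_2\in\Hi'$, viewed as a constant family, and $z\in C^*(G)$ with $\epsilon(z)=1$. Let $p$ be the projection onto $\C\xi_2$, and let $\eta_i=y(i)$, $x=\eta\xi^*\ot z$ and $x'=\xi\xi^*\ot z$. On the first summand of $D_i$, the map $\id\ot\epsilon$ sends $v_i(k)$ to $1\ot k$ and $q_i(x)v_i(p)q_i(x')v_i(p)$ to $y(i)\xi^*$. So the family $(y(i))_{i\in I}$ is tight in leg $2$. As $I$ is the unit ball, $y$ is tight in leg $2$.
\end{proof}

\section{A coaction without a continuous maximalization}

Let $P=\mathrm{PGL}_2(\R)$, and let $(\hM,\hD_0)$ be its group von Neumann algebra, with $\hD_0(\lambda_t)=\lambda_t\ot\lambda_t$.

\begin{theorem}\label{thm-counter}
There is a unitary $2$-cocycle $\Omega\in\hM\vt\hM$ such that the quantum group $G$ with dual $(\hM,\Ad\Omega\circ\hD_0)$ has a normal continuous coaction $(B,\delta)$ on a separable $C^*$-algebra with the following properties.
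\begin{enumerate}
\item The continuous coactions over $B\rtimes_\delta\hG$ have no maximal element.
\item The maximalization satisfies $\delta_u(B_u)\not\subseteq\M(B_u\ot\K)$. In particular, $\delta_u$ does not map into $\M(B_u\ot C^*_r(G))$.
\end{enumerate}
Hence all conditions of Theorem~\ref{thm-max} fail for $G$.
\end{theorem}

Let $L\cong\R\rtimes\R^*$ be the upper triangular subgroup of $P$ and $N\cong\R$ its unipotent subgroup. The algebra $C^*(L)=C_0(\R)\rtimes\R^*$ has the ideal $J=C_0(\R^*)\rtimes\R^*$. An irreducible representation $\sigma$ of $L$ on $H_0=L^2(\R^*)$ identifies $J$ with $\K_0=\K(H_0)$. So for a unitary representation $w$ of $L$, the following are equivalent: $w(J)$ is nondegenerate, $w$ is a multiple of $\sigma$, and $w$ has no nonzero $N$-fixed vector. We then call $w$ \emph{generic}.

\begin{lemma}\label{lem-generic}
Let $\rho=\sigma\oplus1$. If $\tau$ is an irreducible unitary representation of $P$ of dimension greater than one, then $\rho\ot\tau|_L$ is generic. Moreover, there is a unitary $Z\in\Lb(H_0)\vt\hM$ with $Z(\sigma_t\ot1)Z^*=\sigma_t\ot\lambda_t$ for all $t\in L$.
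\end{lemma}
\begin{proof}
The restriction $\sigma|_N$ is the regular representation of $N$, so $\sigma\ot w$ is generic for every $w$. By the Mautner phenomenon \cite[\S1.4]{BHV}, an $N$-fixed vector of $\tau$ is fixed by $\mathrm{PSL}_2(\R)$. This subgroup has index two, so a nonzero such vector would force $\dim\tau=1$. Hence $\tau|_L$ is generic too.

The restriction of $\lambda$ to $L$ is generic, so $\lambda_t\mapsto\sigma_t$ extends to an isomorphism $\lambda(L)''\cong\Lb(H_0)$. The representation $\sigma\ot\sigma$ is a multiple of $\sigma$, and restriction to $N$ shows that the multiplicity is countably infinite. So $\sigma\ot\sigma\cong\sigma\ot1_{H_0}$, and an intertwining unitary gives $Z\in\Lb(H_0)\vt\lambda(L)''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Both $(\id\ot\hD_0)Z$ and $Z_{12}Z_{13}$ conjugate $\sigma_t\ot1\ot1$ to $\sigma_t\ot\lambda_t\ot\lambda_t$. As $\sigma$ is irreducible, $(\id\ot\hD_0)Z=Z_{12}Z_{13}\Omega_{23}$ for a unitary $\Omega\in\hM\vt\hM$. Coassociativity of $\hD_0$ gives
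\[
(\Omega\ot1)(\hD_0\ot\id)\Omega=(1\ot\Omega)(\id\ot\hD_0)\Omega.
\]
This cocycle is the analytic Jordanian twist of the $ax+b$ group, found in \cite{St}; its construction from $\sigma$ goes back to \cite[Theorem 2.13]{BGNT}. By De Commer's theorem \cite{DC}, twisting a locally compact quantum group by a unitary $2$-cocycle gives a locally compact quantum group. So $G$ exists. By uniqueness of the standard form we may take $H=L^2P$, and \eqref{eq-Z} holds with $G_0=P$.

Choose complementary series representations $\tau_n$ of $P$ which converge to the trivial representation in the Fell topology. Each is irreducible and infinite dimensional, and $\tau_n(C^*(P))$ is the algebra of compact operators. Let $Q_n=(\lambda\oplus\tau_n)(C^*(P))$. An irreducible representation of $Q_n$ is equivalent to $\tau_n$ or factors through $C^*_r(P)$. Since $P$ is not amenable, none of them is one-dimensional. Put
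\[
D=\K(H_\rho)\ot C^*(P),\qquad D_n=\K(H_\rho)\ot Q_n,\qquad D_r=\K(H_\rho)\ot C^*_r(P).
\]
Let $u_t$ denote the canonical unitaries, and let $\gamma(x\ot u_t)=x\ot u_t\ot\lambda_t$. This is a continuous coaction of $P$ on $D$, whose kernel is that of $D\to D_r$.

The representation $t\mapsto\rho_t\ot u_t$ of $L$ integrates to a homomorphism $v\colon\K_0=J\to\M(D)$. Let $v_n$ be the induced map into $\M(D_n)$. By Lemma~\ref{lem-generic}, $v_n(\K_0)$ is nondegenerate in every irreducible representation of $D_n$. Every proper closed right ideal is annihilated by a pure state, so $[v_n(\K_0)D_n]=D_n$. The extension of $v_n$ to $\Lb(H_0)$ sends $\sigma_t$ to $\rho_t\ot u_t$. Therefore
\[
\gamma_n(v_n(\sigma_t))=v_n(\sigma_t)\ot\lambda_t=(v_n\ot\id)(Z(\sigma_t\ot1)Z^*),
\]
and integration gives \eqref{eq-v}. Lemma~\ref{lem-split}(1) yields continuous coactions $B_n$ of $G$ over the dual system of $(B,\delta):=(B_r,\delta_r)$. The algebra $B$ is separable, and $\delta$ is normal because $\gamma_r$ is injective.

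Suppose that a weak coaction $(B',\delta')$ with $\delta'(B')\subseteq\M(B'\ot\K)$ dominates all $B_n$. By Lemma~\ref{lem-split}(2),
\[
\sup_n\big\|q_n\big((1-v(e))\,x\,v(p)\,x'\,v(p)\big)\big\|\to0
\]
as $e$ runs through an approximate unit of $\K_0$. The trivial representation $\epsilon_P$ is weakly contained in $\bigoplus_n\tau_n$, so the same holds with $\id\ot\epsilon_P$ in place of the $q_n$. This map sends $D$ onto $\K(H_0\oplus\C)$ and $v(e)$ to $e\oplus0$. Let $p$ be the projection onto a unit vector $\xi\in H_0$. Choose $x'$ with image $p\oplus0$, and $x$ with image the rank-one operator sending $(\xi,0)$ to $(0,1)$. Then the image of $(1-v(e))xv(p)x'v(p)$ has norm $1$ for all $e$, a contradiction.

This proves (2) and shows that there is no largest continuous coaction over $B\rtimes_\delta\hG$. Since continuity passes to finite suprema, there is no maximal one either.
\end{proof}

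\section{Functoriality}

We return to an arbitrary $G$ and call a weak coaction \emph{maximal} if it coincides with its maximalization.

\begin{theorem}
The functor $(B,\delta)\mapsto B\rtimes_\delta\hG$ is an equivalence from the category of maximal weak coactions to the category of weak $G\rtimes G$-algebras, with quasi-inverse $A\mapsto A^G_u$. In particular, maximalization of weak coactions is a functor.
\end{theorem}
\begin{proof}
Essential surjectivity is Theorem~\ref{thm-main}(1). Given a morphism $g\colon A\to A'$, we need a unique equivariant $f\colon A^G_u\to(A')^G_u$ with $(f\ot\id)\pi_u=\pi_u'g$. Uniqueness holds because the slices of $\pi_u(A)$ generate $A^G_u$.

Let $R$ be the projection onto the essential subspace of $\pi'_ug$. It commutes with $S_2$. Equivariance of $g$ and $[\alpha(A)(1\ot S)]=A\ot S$ show that $R_{12}$ commutes with $V_{23}$. Since $E$ is irreducible, $R=R_0\ot1$. Thus $\pi'_ug=\pi\oplus0$ with $\pi$ standard, and $\pi_u\succeq\pi$ provides $f$. For $b=\pi_u(a)_\omega$ we have
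\[
\delta'_u(f(b))=\big(\Ad(W_{23}V_{23})\,\pi'_u(g(a))_{12}\big)_\omega=\pi(\theta(a)_\omega)\oplus0=(f\ot\id)\delta_u(b).
\]
By Proposition~\ref{prop-theta}, $(f\ot\id)\delta_u=\pi\kappa\oplus0$ is a homomorphism. It agrees with $\delta_u'f$ on generators, so $f$ is equivariant.
\end{proof}

\end{document}
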